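# Low temperature expansion in the Ginzburg–Landau model to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The loop expansion around the Abrikosov lattice in the lowest Landau level is shown to be free of infrared divergences at every order, in two and in three dimensions. Previously this was known up to two loops. Each coefficient of the free energy has a thermodynamic limit, and the $n$-th one is bounded by $C^n n!$ uniformly in the size of the sample. Translation invariant density correlators are finite as well. To all orders, Bragg peaks have a finite Debye–Waller factor in 3D and decay as a power of the size in 2D.

## I. Introduction

In a strong magnetic field, thermal fluctuations of a type II superconductor are described by the Ginzburg–Landau (GL) model restricted to the lowest Landau level (LLL). At low temperature it is natural to expand around the Abrikosov lattice. The obstacle is the shear mode [1,2], whose propagator behaves as $1/(k_z^2+\mathbf k^4)$. Individual diagrams diverge in the infrared, in 2D as powers of the size of the sample, and the divergences worsen with the order.

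Kao, Rosenstein and Lee [3] showed that in 2D these divergences cancel in the free energy at two loops. The 3D cancellation at that order is found in [4,5]. Li and Rosenstein completed the two loop coefficients by including Umklapp terms [6], and computed the structure function to one loop [7]. To our knowledge no higher order has been treated. A recent account [8] describes the general cancellation as most probable.

For $O(N)$ sigma models the corresponding statement is David's theorem [9]. It does not apply here. The shear mode is softer than an ordinary Goldstone mode, the broken symmetries act on space, and momentum is conserved only modulo the reciprocal lattice.

In this paper we prove the cancellation to all orders. We find an exact change of variables after which every propagator and every vertex is bounded in the infrared, so that nothing remains to be cancelled.

The soft mode is represented by a unitary operator on the LLL. This idea is due to Du, Moroz, Nguyen and Son [10], who used it to build a long wavelength effective theory. Its linear version is Moore's relation between phase and displacement [11]. We insert such an operator into the microscopic partition function by the Faddeev–Popov method [12]. The new steps are a nonlinear choice of coordinates on the unitary group, adapted to the $k^4$ spectrum, and uniform bounds on the resulting vertices and Jacobian.

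Section II defines the expansion, states the results and sets up the Feynman rules. Section III treats the free energy, and section IV the correlators and Bragg peaks. Section V compares with earlier work. The appendix bounds the harmonic spectrum.

## II. Model, Abrikosov solution and the loop expansion

### A. GL model on a torus

We set the magnetic length to one. The Boltzmann weight is $e^{-F}$, with

$$F=\int d^Dr\left[|\partial_z\psi|^2+a_T|\psi|^2+\tfrac12|\psi|^4\right],\qquad a_T<0 .$$

Here $r=(\mathbf x,z)$, and $\psi$ lies in the LLL for each $z$. For $D=2$ all references to $z$ and $k_z$ are dropped.

Let $\Lambda$ be the triangular lattice with cell area $2\pi$, and $\Lambda^*$ its reciprocal lattice, with elements $\mathbf G$. The sample is a torus of $L\times L$ cells, so the allowed planar momenta form $\Lambda^*/L$.

Put $\beta_A=\sum_{\mathbf G}e^{-G^2/2}$. Measure $\psi$ in units of $(|a_T|/\beta_A)^{1/2}$ and $z$ in units of $(\beta_A/|a_T|)^{1/2}$, and let $z$ have period $L_z\ge1$. Then

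$$F=\frac V\varepsilon S,\qquad S=\overline{|\partial_z\psi|^2-\beta_A|\psi|^2+\tfrac12|\psi|^4},\qquad \varepsilon=\frac1{2\pi}\left(\frac{\beta_A}{|a_T|}\right)^{(6-D)/2}. \tag{1}$$

The bar denotes the spatial average, and $V=L^2$ or $L^2L_z$.

The guiding center coordinates obey $[R_1,R_2]=i$. For $k=(\mathbf k,k_z)$ define

$$T_k=e^{i\mathbf k\cdot\mathbf R+ik_zz},\qquad T_pT_q=e^{-i\mathbf p\times\mathbf q/2}\,T_{p+q}. \tag{2}$$

The LLL projection of $e^{i\mathbf q\cdot\mathbf x}$ is $e^{-q^2/4}T_{\mathbf q}$. Writing $(\cdot|\cdot)$ for the scalar product averaged over the plane, we have

$$\rho\equiv|\psi|^2=\sum_{\mathbf q}e^{-q^2/4-i\mathbf q\cdot\mathbf x}\,(\psi|T_{\mathbf q}|\psi). \tag{3}$$

### B. Abrikosov solution and its harmonic spectrum

The normalized Abrikosov solution satisfies $T_{\mathbf G}\varphi=\sigma_{\mathbf G}\varphi$, where $\sigma_{\mathbf G}=1$ on $2\Lambda^*$ and $\sigma_{\mathbf G}=-1$ on the rest of $\Lambda^*$. It is a stationary point of $S$. For allowed $\mathbf q\notin\Lambda^*$ one has $(\varphi|T_{\mathbf q}|\varphi)=0$. The functions $\varphi_k=T_k\varphi$, with $\mathbf k$ in the Brillouin zone, form an orthonormal basis.

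For $\psi=\varphi+\sum c_k\varphi_k$, the quadratic part of $S$ is

$$S_2=\sum_k\left[(k_z^2+2\beta_{\mathbf k}-\beta_A)|c_k|^2+\mathrm{Re}\,(\gamma_{\mathbf k}c_kc_{-k})\right], \tag{4}$$

$$\beta_{\mathbf k}=\sum_{\mathbf G}e^{-(\mathbf k+\mathbf G)^2/2},\qquad \gamma_{\mathbf k}=\sum_{\mathbf G}e^{-(\mathbf k+\mathbf G)^2/2+i\mathbf G\times\mathbf k}.$$

The soft branch is $e_{\mathbf k}=2\beta_{\mathbf k}-\beta_A-|\gamma_{\mathbf k}|$. We need the following properties, which are derived in Appendix A:

$$e_{\mathbf k}\ge c\,\mathbf k^4\ \text{ in the whole zone},\qquad e_{\mathbf k}=\mu\mathbf k^4+O(\mathbf k^6),\qquad \mathrm{Im}\,\gamma_{\mathbf k}=O(\mathbf k^6), \tag{5}$$

with $\mu\approx0.119$. Throughout, $c$ and $C$ denote positive constants independent of the sample.

### C. Loop expansion and results

In a finite sample the only zero mode is the global phase. Laplace's method around the circle $e^{i\alpha}\varphi$ therefore gives an unambiguous series,

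$$-\frac1V\ln Z=-\frac{\beta_A}{2\varepsilon}+(\text{Gaussian term})+\sum_{n\ge1}f_n(L,L_z)\,\varepsilon^n . \tag{6}$$

The coefficient $f_n$ is the contribution of $n+1$ loops. Thermal averages $\langle\cdot\rangle$ are expanded in the same way. In 3D we discretize $z$ with step $s$, and let $s\to0$ in each coefficient at fixed $L$ and $L_z$. All changes of variables thus take place in finite dimensional integrals.

We prove three statements for $D=2$ and $D=3$.

**(A) Free energy.** For all $n$, $L$ and $L_z$,

$$|f_n(L,L_z)|\le C^n n!. \tag{7}$$

Each $f_n$ has a limit as $L,L_z\to\infty$, independent of how they grow.

**(B) Correlators.** For fixed points $r_1,\dots,r_m$, each coefficient of $\big\langle\,\overline{\rho(r+r_1)\cdots\rho(r+r_m)}\,\big\rangle$ has a finite thermodynamic limit. The spatial average is over $r$.

**(C) Bragg peaks.** Let $\rho_{\mathbf G}=\overline{\rho\,e^{i\mathbf G\cdot\mathbf x}}$, and in 3D take $L_z\propto L$. Then

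$$\langle\rho_{\mathbf G}\rangle=B_{\mathbf G}\,e^{-G^2W}, \tag{8}$$

where $W$ does not depend on $\mathbf G$, and each coefficient of $B_{\mathbf G}=\sigma_{\mathbf G}e^{-G^2/4}+O(\varepsilon)$ has a finite limit. In 3D the same holds for $W$. In 2D it holds for $W/\ln L$.

### D. Collective coordinates and Feynman rules

Define

$$d(k)=(\mathbf k^4+k_z^2)^{1/4},\qquad K=\{k:\ d(k)\le\kappa\},$$

where $\kappa<1$ is a small fixed number. We require $3\kappa$ to be less than the inradius of the zone.

*1. The unitary field.* Let $\theta_k=\theta_{-k}^*$ be new variables for $k\in K$, and put $\theta_k=0$ otherwise. We work in the algebra (2), without reducing momenta to the zone, and set $\partial_\mu T_k=ik_\mu T_k$. Let

$$U=e^{i\Theta},\qquad \Theta=\sum_k\Theta_kT_k,\qquad a_\mu=-iU^{-1}\partial_\mu U=\sum_ka_\mu(k)T_k .$$

Greek indices run over $1,2,z$ and Latin indices over $1,2$. We fix $\Theta$ by $\Theta_0=\theta_0$ and

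$$\ell^\mu(k)\,a_\mu(k)=\theta_k\quad(k\ne0),\qquad \ell(k)=-\frac{i\,(\mathbf k^2\,\mathbf k,\ k_z)}{d(k)^4}. \tag{9}$$

We have $i\ell^\mu k_\mu=1$, and $a_\mu$ equals $\partial_\mu\Theta$ plus nested commutators. Hence (9) determines a Hermitian $\Theta=\sum\theta_kT_k+O(\theta^2)$ order by order. For any given loop order this series can be truncated, and $U$ is then an exactly unitary matrix for each $z$.

A commutator has no component with $\mathbf k=0$, so $a_\mu(0)=0$. A term of degree $n$ in $\theta$ carries momentum with $|\mathbf k|,|k_z|\le n\kappa$.

*2. Gauge fixing.* Write

$$\psi=U\psi',\qquad \psi'=\varphi+\chi,\qquad \chi=\sum_k\chi_k\varphi_k .$$

The variables $\theta$ are redundant, and we compensate for them as follows. Choose a smooth function $w(k)$ of $|\mathbf k|$ and $|k_z|$, equal to 1 on $K$ and to 0 for $d\ge2\kappa$. For any LLL function $\phi=\sum c_k\varphi_k$ define its envelope

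$$\phi_<(r)=\sum_kw(k)\,c_k\,e^{ikr}.$$

Let $H_k$, $k\in K$, be the Fourier coefficients of $\mathrm{Im}\ln\psi'_<$.

Multiply $Z$ by the Gaussian integral $\int dH\,e^{-(V/\varepsilon)\sum|H_k|^2}$. This affects only the Gaussian term of (6). Then change variables $(H,\psi)\to(\theta,\psi)\to(\theta,\psi')$. The second step has unit Jacobian because $U$ is unitary. Thus

$$Z\propto\int d\theta\,d\chi\ \det M\ \exp\Big\{-\frac V\varepsilon\Big(S[U\psi']+\sum_{k\in K}|H_k|^2\Big)\Big\},\qquad M_{kp}=-\frac{\partial H_k}{\partial\theta_p}\bigg|_\psi . \tag{10}$$

On the circle of minima $M=1$. The substitution is therefore a diffeomorphism near that circle, and it leaves every $f_n$ unchanged. The integrand does not depend on $\theta_0$, which we integrate out. For $k\neq0$ we use the variable

$$\xi_k=d(k)^2\,\theta_k .$$

*3. Propagator.* The exponent in (10) has no linear term. Its quadratic part is (4) with $c_k=\chi_k+i\theta_k$, plus $\sum_K|A_k|^2$. Here $\chi_k=O_k+iA_k$, where $O$ and $A$ are Fourier coefficients of real fields.

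For $k\in K$ put $A'=A+\theta$. The summand in (4) becomes

$$(k_z^2+2\beta_{\mathbf k}-\beta_A)(|O|^2+|A'|^2)+\mathrm{Re}\,\gamma_{\mathbf k}\,(|O|^2-|A'|^2)-2\,\mathrm{Im}\,\gamma_{\mathbf k}\,\mathrm{Re}(O^*A').$$

For small $\kappa$, eq. (5) shows that this is at least $c(|O|^2+d^4|A'|^2)$. Adding $|A|^2$ and using $|\xi|\le d^2|A'|+d^2|A|$ gives the lower bound $c(|O|^2+|A|^2+|\xi|^2)$.

Outside $K$ the form is at least $\sum(k_z^2+e_{\mathbf k})|\chi_k|^2\ge c\sum(1+k_z^2)|\chi_k|^2$.

The propagator of the fields $X=(\xi,\chi,\chi^*)$ is therefore $(\varepsilon/V)\mathcal D(k)$, with

$$|\mathcal D(k)|\le C\,g(k_z),\qquad g(k_z)=\frac1{1+k_z^2}. \tag{11}$$

This also holds uniformly for small $s$, with $|k_z|\le\pi/s$.

The substitution $\theta=\xi/d^2$ has moved the infrared singularities into the vertices. We now show that they cancel inside each vertex.

## III. Cancellation of infrared divergences to all orders

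### A. Regular series and the connection $a_\mu$

We call a series $\sum_n\sum_{k_1\dots k_n}\Gamma_n(k_1,\dots,k_n)X_{k_1}\cdots X_{k_n}$ *regular* if it has three properties.

1. The kernels $\Gamma_n$ do not depend on $L$ or $L_z$.
2. They satisfy $|\Gamma_n|\le C^{n+1}$.
3. Each $\Gamma_n$ is a finite sum of products. Every factor is either continuous, or depends on a single partial sum of the momenta and is continuous outside a closed set of measure zero.

The exceptional sets that occur are the origin, the boundary of $K$ and the zone boundaries. In a scalar series the momenta add up to a vector of $\Lambda^*$. In a series for a field they add up to the momentum of that field.

Sums and products of regular series are regular. So is the substitution of regular series without constant term into a regular series, because $n$ has only $2^{n-1}$ ordered partitions.

The basic fact is that

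$$b_j(k)=d(k)\,a_j(k)\quad\text{and}\quad b_z(k)=a_z(k)\quad\text{are regular series in }\xi. \tag{12}$$

To prove it, note that $a_\mu$ is flat: $\partial_\mu a_\nu-\partial_\nu a_\mu+i[a_\mu,a_\nu]=0$. Contracting with $\ell^\mu$ and using (9) gives the closed equation

$$a_\nu(k)=ik_\nu\theta_k-2\,\ell^\mu(k)\sum_{p+q=k}\sin\frac{\mathbf p\times\mathbf q}2\ a_\mu(p)\,a_\nu(q). \tag{13}$$

Since $\mathbf p\times\mathbf q=\mathbf p\times\mathbf k=\mathbf k\times\mathbf q$, the quantity $\Delta=|2\sin(\mathbf p\times\mathbf q/2)|$ obeys

$$\Delta\le\min\{d(p)d(q),\ d(k)d(p),\ d(k)d(q)\}.$$

Also $|\ell^j|\le1/d(k)$ and $|\ell^z|\le1/d(k)^2$.

Rewrite (13) in terms of $b$ and $\xi$. The linear term has a coefficient of modulus at most 1. For $(\mu,\nu)=(i,j)$, $(z,j)$ and $(i,z)$, the quadratic terms have coefficients bounded respectively by

$$\frac{\Delta}{d(p)d(q)},\qquad\frac{\Delta}{d(k)d(q)},\qquad\frac{\Delta}{d(k)d(p)}. \tag{14}$$

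Each of these is at most 1. The term $(z,z)$ is $[a_z,a_z]=0$ and is omitted.

Iteration expresses the kernel of degree $n$ as a sum over at most $4^n$ binary trees, each with at most $3^n$ assignments of indices. Every term has modulus at most 1. This proves (12).

### B. Quartic term

From $[R_1,T_k]=i\partial_2T_k$ and $[R_2,T_k]=-i\partial_1T_k$ we obtain

$$U^{-1}\mathbf RU=\mathbf R+\mathbf u,\qquad \mathbf u=(-a_2,a_1). \tag{15}$$

Thus $\mathbf u$ is the displacement of the lattice. In view of (12), we must show that each $\mathbf u_k$ enters the quartic term with a factor $|\mathbf k|$.

*1. Two body form.* Consider operators on two copies of the planar LLL of the form

$$\mathcal O=\sum_{\mathbf P}\int d^2q\ m_{\mathbf P}(\mathbf q)\,T_{\mathbf q}\otimes T_{\mathbf P-\mathbf q}.$$

The sum is over finitely many allowed $\mathbf P$, and each $m_{\mathbf P}$ is continuous and $O(q^{-3})$. Associate with $\mathcal O$ the quartic form on the torus

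$$Q[\mathcal O;\psi]=\sum_{\mathbf P}\sum_{\mathbf q\ \rm allowed}m_{\mathbf P}(\mathbf q)\,(\psi|T_{\mathbf q}|\psi)(\psi|T_{\mathbf P-\mathbf q}|\psi). \tag{16}$$

Multiplying $\mathcal O$ by $T_{\mathbf k}\otimes T_{\mathbf p}$, with $\mathbf k,\mathbf p$ allowed, shifts $\mathbf q$ and $\mathbf P$ by allowed vectors. It produces the same phases in the integral and in the sum. Hence, order by order,

$$Q[\mathcal O;U\psi']=Q[(U\otimes U)^{-1}\mathcal O\,(U\otimes U);\psi'].$$

Introduce the commuting center of mass and relative coordinates

$$\mathbf R_c=\frac{\mathbf R\otimes1+1\otimes\mathbf R}{\sqrt2},\qquad \mathbf y=\frac{\mathbf R\otimes1-1\otimes\mathbf R}{\sqrt2}.$$

Since $[y_1,y_2]=i$, the operator $h=\mathbf y^2/2$ is a harmonic oscillator. For two of its states $\alpha,\alpha'$, the Weyl expansion shows that $e^{i\mathbf P\cdot\mathbf R_c/\sqrt2}\,|\alpha\rangle\langle\alpha'|$ has

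$$m_{\mathbf P}(\mathbf q)=\frac1\pi\,\langle\alpha'|e^{-i(2\mathbf q-\mathbf P)\cdot\mathbf y/\sqrt2}|\alpha\rangle. \tag{17}$$

For the ground state projector $\Pi_0$ this gives $e^{-q^2/2}/\pi$. By (3), the planar average of $|\psi|^4$ is therefore $Q[\pi\Pi_0;\psi]$. This is Haldane's pseudopotential form of the contact interaction [13].

*2. Expansion of the projector.* By (15),

$$(U\otimes U)^{-1}\Pi_0(U\otimes U)=\oint\frac{d\zeta}{2\pi i}\sum_{j\ge0}\frac1{\zeta-h}\Big[\delta h\,\frac1{\zeta-h}\Big]^j. \tag{18}$$

The contour is $|\zeta-\frac12|=\frac12$, and

$$\delta h=\tfrac12(\mathbf y\cdot\mathbf v+\mathbf v\cdot\mathbf y+\mathbf v^2),\qquad \mathbf v=\frac{\mathbf u\otimes1-1\otimes\mathbf u}{\sqrt2}.$$

Each $\mathbf u_k$ in $\mathbf v$ multiplies the operator

$$T_{\mathbf k}\otimes1-1\otimes T_{\mathbf k}=2i\,e^{i\mathbf k\cdot\mathbf R_c/\sqrt2}\,\sin\frac{\mathbf k\cdot\mathbf y}{\sqrt2}. \tag{19}$$

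The center of mass factors combine into a phase times $e^{i\mathbf P\cdot\mathbf R_c/\sqrt2}$, with $\mathbf P=\sum\mathbf k_i$.

For the relative motion use the norms $\|\alpha\|_j=\|h^{j/2}\alpha\|$ with $j\le3$. The norm $\|\alpha\|_j$ is equivalent to the sum of the norms of all monomials of degree at most $j$ in $\mathbf y$, applied to $\alpha$. We use three elementary bounds.

- The operator $\mathbf y$ lowers the index $j$ by one.
- The resolvent raises it by two, uniformly on the contour.
- The sine in (19) lowers it by one, with norm at most $C|\mathbf k|(1+|\mathbf k|)^3$.

The last bound follows from $\sin X=X\int_0^1\cos(\tau X)\,d\tau$, because conjugation with $e^{i\mathbf k\cdot\mathbf y}$ shifts $\mathbf y$ by a vector of length $|\mathbf k|$. Consequently each term of $(\zeta-h)^{-1}\delta h$ is bounded in $\|\cdot\|_3$, with one factor $C|\mathbf k|(1+|\mathbf k|)^3$ for each $\mathbf u_k$.

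Split each resolvent in (18) into $\Pi_0/(\zeta-\frac12)$ and a part analytic inside the contour. The term containing no $\Pi_0$ integrates to zero. Each remaining term has rank one in the relative motion. For given $\mathbf u_{k_1},\dots,\mathbf u_{k_m}$ there are at most $C^m$ such terms $|\alpha\rangle\langle\alpha'|$, and each satisfies

$$\|\alpha\|_3\,\|\alpha'\|_3\le C^{m+1}\prod_{i=1}^m|\mathbf k_i|(1+|\mathbf k_i|)^3. \tag{20}$$

*3. Umklapp sum.* Commuting $\mathbf y$ three times with $e^{-i\mathbf p\cdot\mathbf y}$ gives

$$|\langle\alpha'|e^{-i\mathbf p\cdot\mathbf y}|\alpha\rangle|\le C(1+|\mathbf p|)^{-3}\,\|\alpha\|_3\|\alpha'\|_3 .$$

Insert four basis states $\varphi_k$ into (16). Then $\mathbf q$ runs over a single coset of $\Lambda^*$, and the nonzero matrix elements have modulus one. The sum converges locally uniformly in the momenta and is bounded by a constant times (20).

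Finally, $|\mathbf k|\mathbf u_k$ is regular by (12). In its term of degree $n$ we have $(1+|\mathbf k|)^3\le(1+n\kappa)^3\le C^n$. Hence the quartic term is regular, with all Umklapp processes included.

### C. Remaining terms and the Jacobian

The term $\overline{|\psi|^2}=\overline{|\psi'|^2}$ does not contain $U$. The term $\sum|H_k|^2$ is regular, as is seen by expanding the logarithm.

*1. Gradient term.* Let $\nabla$ be the forward difference quotient in $z$. Then

$$\nabla\psi=U(z)\big[\nabla\chi+\Omega\,(\varphi+\chi(z+s))\big],\qquad \Omega=\frac{U(z)^{-1}U(z+s)-1}s .$$

The operator $U(z)^{-1}U(z+s)$ is the ordered exponential of $ia_z$. By (12), $\Omega$ is regular uniformly in $s$, and it tends to $ia_z$ as $s\to0$.

In $(\nabla\chi|\Omega\varphi)$ the $k_z$ of $\chi$ is fixed by the $n$ factors $\xi$ and is at most $n\kappa$ in modulus. So all interactions coming from $\overline{|\nabla\psi|^2}$ are regular except

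$$2\,\mathrm{Re}\,(\nabla\chi\,|\,\Omega\,\chi(z+s)). \tag{21}$$

We call this a derivative vertex. It has one extra factor, bounded by the $|k_z|$ of a $\chi$ leg, which matters only in the ultraviolet.

*2. Jacobian.* Vary $\theta$ at fixed $\psi$ and put $\lambda=-iU^{-1}\delta U$. Then $\delta\psi'=-i\lambda\psi'$, so

$$-\delta H_k=\Big[\mathrm{Re}\,\frac{(\lambda\psi')_<}{\psi'_<}\Big]_k . \tag{22}$$

A variation of $\theta_0$ gives $\lambda=\delta\theta_0$ and changes only $H_0$. Thus $M$ is block triangular, and we may delete its zeroth row and column. The other variations have $\lambda_0=0$.

The identity $\partial_\mu\lambda-\delta a_\mu+i[a_\mu,\lambda]=0$ and eq. (9) give

$$\lambda_k=\delta\theta_k-2\,\ell^\mu(k)\sum_{p+q=k}\sin\frac{\mathbf p\times\mathbf q}2\ a_\mu(p)\,\lambda_q .$$

This has the form of (13) with $\nu=j$. By the first two bounds in (14), the linear map from $d(k)\delta\theta_k$ to $d(p)\lambda_p$ is the identity plus an operator whose kernel is regular and vanishes at $\xi=0$.

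Next consider the map from $d(p)\lambda_p$ to $-d(k)\delta H_k$ defined by (22). For $p\notin K$ it is regular, since $d(k)/d(p)\le1$ for $k\in K$. For $p\in K$ our choice of $\kappa$ excludes Umklapp terms in the envelope, and

$$(T_p\psi')_<=e^{ipr}\psi'_<+\sum_q\chi_q\big[e^{-i\mathbf p\times\mathbf q/2}w(p+q)-w(q)\big]e^{i(p+q)r}.$$

The first term contributes exactly $\delta_{kp}$ in (22). The bracket is at most $C(|\mathbf p|+|p_z|)\le Cd(p)$, which cancels the factor $1/d(p)$.

Composing the two maps, we find $dMd^{-1}=1+\mathcal K$, where the kernel of $\mathcal K$ is regular and vanishes at $X=0$. Therefore

$$\ln\det M=\sum_{j\ge1}\frac{(-1)^{j+1}}j\,\mathrm{Tr}\,\mathcal K^j$$

equals $V$ times the normalized sum $V^{-1}\sum_{k\in K\setminus0}$ of a regular scalar series depending on $k$. We treat this $k$ as one more loop momentum.

### D. Sum of the diagrams

Every vertex carries a factor $V$ and every line a factor $1/V$. A connected vacuum diagram is thus $V$ times a normalized sum over its loop momenta. The planar loop momenta range over the zone.

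*1. Bound on one diagram.* For a diagram with $I$ lines, we claim that the summand is bounded by

$$C^I\prod_{\rm loops}g(k_z). \tag{23}$$

In 2D this is immediate from (11) and regularity. In 3D without derivative vertices, choose a spanning tree, take the momenta of the other lines as loop variables, and use $g\le1$ on the tree. The Jacobian loop momenta lie in $K$, where $1\le2g$.

Now let derivative vertices be present. Split each one into two vertices joined by an auxiliary line. One keeps the two $\chi$ legs and the derivative. The other keeps the $n$ legs $\xi$ and counts as an ordinary vertex. The auxiliary line has $|k_z|\le n\kappa$, so its weight is at most $C^ng(k_z)$.

The lines attached to the $\chi$ legs of derivative vertices form chains, which are either closed or end on ordinary vertices. Mark one line in each chain. The unmarked lines of the chains contain no cycle, so we can include them all in the spanning tree.

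Unless a chain consists of one vertex contracted with itself, each of its derivative vertices touches an unmarked line. The derivative is at most $C^n(1+|k_z|)$, where $k_z$ belongs to that line. One propagator absorbs two such factors, one from each end. All lines outside the tree keep their factors $g$, which gives (23).

For a self-contracted vertex (21), the loop variable $k_z$ occurs nowhere else and the propagator is even in it. We may therefore keep only the even part of the vertex, which is

$$(\Omega+\Omega^\dagger)\,\frac{1-\cos k_zs}{s}=-\Omega^\dagger\Omega\,(1-\cos k_zs).$$

Here we used the unitarity of $1+s\Omega$. This expression is regular, so (23) holds in all cases.

Since $L_z^{-1}\sum_{k_z}g(k_z)\le C$, each diagram contributes at most $C^I$ to $f_n$. The limit $s\to0$ can be taken under the sum by dominated convergence.

*2. Thermodynamic limit.* By property 1, each diagram is a Riemann sum of a fixed function of the loop momenta. Modulo $\Lambda^*$, each partial sum of momenta is an integer linear combination of the loop momenta.

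If this combination vanishes identically, the corresponding factor is piecewise constant. Otherwise the partial sum meets its exceptional set only on a set of measure zero. By property 3, the summand is therefore continuous almost everywhere. It is bounded, and (23) controls large $k_z$ uniformly. The Riemann sums converge to the integral, however $L$ and $L_z$ tend to infinity.

*3. Number of diagrams.* Let a diagram have $v$ vertices from the exponent in (10), each with at least three legs, and any number of Jacobian vertices, each with at least one leg. Its order is $n=I-v$. From $2I\ge3v$ we get $v\le2n$ and $I\le3n$.

There are at most $C^n$ ordered lists of vertices with specified numbers and types of legs. Each list has a combinatorial weight of at most $1/v!$ and admits at most $(2I-1)!!\le2^II!$ contractions. Since

$$\frac{I!}{v!}=\frac{(n+v)!}{v!}\le2^{3n}\,n!,$$

we obtain (7). This completes the proof of (A).

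The proof of convergence used only that each kernel is bounded. In the next section we do not require the bound to be exponential in the degree.

## IV. Density correlators and Bragg peaks

### A. Factorization of the displacement

Let $\nu$ be the signed measure on the torus with weight $-1/(2L^2)$ at the points of $\Lambda$ and $+1/(2L^2)$ at the other points of $\Lambda/2$. For every allowed $\mathbf q$,

$$(\varphi|T_{\mathbf q}|\varphi)=\int d\nu(\mathbf x)\,e^{i\mathbf q\cdot\mathbf x}.$$

Indeed, both sides equal $\sigma_{\mathbf q}$ on $\Lambda^*$ and vanish elsewhere.

Put $\hat\chi=\sum\chi_kT_k$. By (15),

$$(\psi|T_{\mathbf q}|\psi)=\big(\varphi\big|(1+\hat\chi)^\dagger\,e^{i\mathbf q\cdot(\mathbf R+\mathbf u)}(1+\hat\chi)\big|\varphi\big).$$

The exponential equals the ordered exponential of $i\int_0^1d\tau\,T_{\tau\mathbf q}(\mathbf q\cdot\mathbf u)T_{-\tau\mathbf q}$, multiplied on the right by $T_{\mathbf q}$. Combine all the $T$'s using (2). For fixed $\chi$ legs, the term with $n$ displacements is a $\nu$-integral of

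$$e^{i\mathbf q\cdot\mathbf x}\,\frac1{n!}\prod_{j=1}^n\big(i\mathbf q\cdot\mathbf u_{k_j}e^{ik_jr}\big)\,\Phi_n(\mathbf k_1,\dots,\mathbf k_n),$$

multiplied by the amplitudes and plane waves of those legs.

The function $\Phi_n$ is an average over $\tau_1,\dots,\tau_n$ of a phase factor whose exponent is bilinear in the momenta. It is smooth and symmetric. It reduces to $\Phi_{n-1}$ when one $\mathbf k_j$ vanishes, because $T_{k_j}$ then commutes with all the other factors.

Let $E_j$ be the operation of setting $\mathbf k_j=0$, and define $\Psi_n=\prod_j(1-E_j)\Phi_n$. Expanding $1=\prod_j[E_j+(1-E_j)]$ gives

$$\Phi_n=\sum_{J\subset\{1,\dots,n\}}\Psi_{|J|}(\mathbf k_J).$$

The legs outside $J$ exponentiate. With the ordinary function $\mathbf u(r)=\sum\mathbf u_ke^{ikr}$, we obtain

$$(\psi|T_{\mathbf q}|\psi)=\int d\nu(\mathbf x)\ e^{i\mathbf q\cdot[\mathbf x+\mathbf u(r)]}\ Y_{\mathbf q}(r). \tag{24}$$

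Here $Y_{\mathbf q}=1+\dots$ is the series with kernels $\Psi_n$. By the mean value theorem, $|\Psi_n|$ is at most $\prod_j|\mathbf k_j|$ times a polynomial in $|\mathbf q|$, and so are its derivatives in $\mathbf q$. By (12), the kernels of $Y_{\mathbf q}$ in the fields $X$ are bounded, with polynomial growth in $\mathbf q$.

### B. Translation invariant correlators

Insert (24) and (3) into $\overline{\prod_l\rho(r+r_l)}$. The average imposes $\sum_l\mathbf q_l=0$. Let $r'_l=(\mathbf x'_l,z+z_l)$ be the integration point in the $l$-th factor. Because of the constraint, we may replace each $\mathbf u(r'_l)$ by $\mathbf u(r'_l)-\mathbf u(r'_m)$.

Expand in these differences. Each $\mathbf u_k$ in them comes with a factor

$$|e^{ikr'_l}-e^{ikr'_m}|\le|\mathbf k||\mathbf x'_l-\mathbf x'_m|+|k_z||z_l-z_m|\le C\,d(k)\,(1+|\mathbf x'_l-\mathbf x'_m|).$$

At each order, the dependence on the $\mathbf q_l$, apart from plane waves, is a Gaussian times a smooth function of polynomial growth. Apply Poisson summation in $\mathbf q_1,\dots,\mathbf q_{m-1}$. It extends the sums over $\mathbf x'_l-\mathbf x'_m$ to the infinite lattice, with a rapidly decreasing weight that does not depend on $L$.

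This weight absorbs the factors $1+|\mathbf x'_l-\mathbf x'_m|$. The observable is then one more vertex with bounded kernels and with properties 1 and 3. Section III D proves (B).

### C. Bragg peaks

By (3) and (24),

$$\langle\rho_{\mathbf G}\rangle=e^{-G^2/4}\int d\nu\ e^{i\mathbf G\cdot\mathbf x}\,\langle e^{\phi}\,Y_{\mathbf G}\rangle,\qquad \phi=i\mathbf G\cdot\mathbf u(r).$$

The integrand is $\Lambda$-periodic, so the integral is a sum of four terms. In terms of cumulants,

$$\langle e^\phi Y\rangle=\exp\Big(\sum_{n\ge1}\frac{\langle\phi^n\rangle_c}{n!}\Big)\ \sum_{n\ge0}\frac{\langle Y;\phi^n\rangle_c}{n!}. \tag{25}$$

Only finitely many $n$ occur at each order in $\varepsilon$.

By section III D, a joint cumulant of $m$ Fourier components of $b$ and $Y$ is $V^{1-m}$ times a bounded function, with total momentum in $\Lambda^*$. The only singular factors in (25) are therefore one $1/d(k)$ for each $\phi$, with $k$ in a bounded region. Let $\|\cdot\|_p$ now denote the $p$-norm for the measure $V^{-1}\sum_{k\ne0}$ on that region. We have the following bounds, up to constants.

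- $\langle Y;\phi^n\rangle_c$ is bounded by $\|1/d\|_1^n$.
- $\langle\phi\rangle$ involves only $\mathbf k\in\Lambda^*\setminus0$, where $1/d$ is bounded.
- For $n\ge3$, Young's convolution inequality bounds $\langle\phi^n\rangle_c$ by $\|1/d\|_{n/(n-1)}^n$.
- The terms of $\langle\phi^2\rangle_c$ with $k_1+k_2\ne0$ have only one small momentum, and are bounded by $\|1/d\|_1$.

All these norms have $p\le3/2$. Comparison of sums with integrals gives

$$\frac1V\sum_{0<d\le\delta}d^{-p}\le C\delta^{2-p}\quad(D=2),\qquad \frac1V\sum_{0<d\le\delta}d^{-2}\le C\Big(\delta^2+\frac{\ln L}L\Big)\quad(D=3). \tag{26}$$

We may thus cut off $1/d$ at the height $1/\delta$, with an error that is uniformly small for large $L$ and small $\delta$. After the cutoff, section III D applies. Every listed term therefore has a thermodynamic limit, and together they define $B_{\mathbf G}$.

There remains the part of $\frac12\langle\phi^2\rangle_c$ with $k_1+k_2=0$. It does not depend on $\mathbf x$. Our construction is invariant under rotation by $60^\circ$, so this part equals $-G^2W$, where

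$$W=\frac14\sum_k\langle\mathbf u_k\cdot\mathbf u_{-k}\rangle_c=\frac1{4V}\sum_{k\ne0}\frac{\Sigma_L(k)}{d(k)^2}. \tag{27}$$

The function $\Sigma_L(k)=V\langle b_j(k)b_j(-k)\rangle_c$ is bounded and of bounded support at each order. This proves (8). In 3D, $W$ converges by (26).

In 2D let $L\to\infty$ and $\mathbf k\to0$ together, with $\mathbf k/|\mathbf k|\to\mathbf e$. In a diagram for $\Sigma_L$, the partial sums that depend on loop momenta avoid their exceptional sets almost everywhere. The other partial sums have the form $j\mathbf k+\mathbf G$ with integer $j$.

The factors that can be discontinuous at such momenta are the propagator, the coefficients bounded in (14), and the sine in (19) divided by its momentum. Each has a limit depending continuously on $\mathbf e$. For the propagator this follows from (5), since the quadratic form tends to $2\beta_A|O|^2+|A|^2+\mu|\xi|^2$.

By bounded convergence, $\Sigma_L(\mathbf k)$ tends to a continuous function $\Sigma(\mathbf e)$. The region $|\mathbf k|>\delta$ contributes a bounded amount to (27). Hence $W/\ln L$ tends to one quarter of the angular average of $\Sigma(\mathbf e)$. This completes the proof of (C).

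At leading order $\Sigma=\varepsilon/(2\mu)$. In 2D we thus have, coefficient by coefficient,

$$\lim_{L\to\infty}\frac{\ln|\langle\rho_{\mathbf G}\rangle|^2}{\ln L}=-G^2\,\eta,\qquad \eta=\frac{\beta_A^2}{8\pi\mu\,a_T^2}+O(a_T^{-4}). \tag{28}$$

All coefficients of $\eta$ are finite, and no higher power of $\ln L$ occurs in $\ln|\langle\rho_{\mathbf G}\rangle|$.

## V. Comparison with earlier results. Nonperturbative effects

The case $n=1$ of (A) is the two loop cancellation of [3–6], with the finite sample as infrared regulator. Those calculations expand each integrand at small momenta and cancel the divergent terms between diagrams. Here the cancellation takes place within each vertex, through (14) and (19), so higher orders require no separate calculation.

The $O(2)$ chain used as a toy model in [3] is the case $D=3$, $L=1$. Then $K$ contains only $\mathbf k=0$, all commutators vanish, and $a_z=\partial_z\theta$. Our variables reduce to extracting the slowly varying phase, and (7) bounds all orders for that model too. In the GL model the phase also displaces the lattice. The commutators account for this, and condition (9) keeps their contribution bounded.

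In [3] the divergence of $\langle\psi\rangle$ was taken to exclude a vortex lattice in both 2D and 3D. However, $\psi$ is sensitive to the phase, while translational order is measured by $\rho_{\mathbf G}$. This distinction appears at the harmonic and one loop levels in [7,11]. Statement (C) establishes it at every order. Perturbation theory gives long range translational order in 3D and power law order in 2D.

Our statements concern the coefficients of the expansion, with the thermodynamic limit taken in each coefficient. We have not proved that the resulting series is asymptotic to the exact free energy of the infinite system. That would require control of dislocations and other nonperturbative configurations. The bound (7) gives the Borel transform a nonzero radius of convergence, but does not imply Borel summability. We have not evaluated any new coefficient numerically.

## VI. Conclusion

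Perturbation theory around the Abrikosov lattice in the LLL model is infrared finite to all orders. The free energy has a well defined series in $a_T^{-2}$ in 2D and in $|a_T|^{-3/2}$ in 3D, with at most factorial growth. The series for magnetization and specific heat follow by differentiation. Invariant density correlators are finite. The only divergence in the Bragg amplitudes is a single exponentiated logarithm in 2D.

## Appendix A. Lower bound on the harmonic spectrum

The spectrum goes back to [1,2], and a recent mathematical treatment is given in [14]. We derive (5) to keep the paper self-contained.

Put $t=\mathbf k^2/2$ and $x=G^2/2$. In the zone, $t\le2\pi/3^{3/2}<1.21$. Define

$$m_j=\sum_{\mathbf G}x^je^{-x},\qquad m_3'=\sum_{\mathbf G}x^3e^{-x}\cos6\vartheta_{\mathbf G},$$

with angles measured from a shortest $\mathbf G$. Poisson summation gives $m_1=\beta_A/2$.

The nonzero shells are $x=(2\pi/\sqrt3)\{1,3,4,7,\dots\}$. The first three have six vectors each, with $\cos6\vartheta_{\mathbf G}=1,-1,1$. Further shells do not affect the digits shown in

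$$\beta_A=1.15960,\quad m_2=2.11264,\quad m_3=7.7675,\quad m_3'=7.4770,\quad m_4=29.33,\quad m_6=579 .$$

We have $e^t\beta_{\mathbf k}=\sum e^{-x}\cosh(\mathbf k\cdot\mathbf G)$, and all terms of its Taylor series are nonnegative. The sixfold averages of $\cos^2\vartheta,\dots,\cos^8\vartheta$ are $\frac12$, $\frac38$, $(10+\cos6\vartheta)/32$ and $(35+8\cos6\vartheta)/128$. With $b_6=\frac4{45}m_3't^3$, this gives

$$2e^t\beta_{\mathbf k}\ge\beta_A(2+t)+\frac{m_2}2t^2+\frac{m_3}{18}t^3+\frac{b_6}{16}\cos6\vartheta_{\mathbf k}+\frac{3m_4}{1120}t^4 .$$

The two sides agree through order $t^3$.

In complex notation, $e^t\gamma_{\mathbf k}=\sum e^{-x-\bar kG}$. Only powers of $\bar k$ divisible by six survive, so

$$\big|e^t\gamma_{\mathbf k}-\beta_A-b_6e^{-6i\vartheta_{\mathbf k}}\big|\le\sum_{j\ge2}\frac{(4t)^{3j}m_{3j}}{(6j)!}\le0.006\,t^6 .$$

The term $j=2$ is below $0.005\,t^6$, and the remaining terms total less than $10^{-4}t^6$. These two expansions give the last two statements of (5), with $\mu=(m_2-\beta_A)/8$.

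Since $b_6<15\beta_A$, the expression $\frac{b_6}{16}\cos6\vartheta-|\beta_A+b_6e^{6i\vartheta}|$ decreases with $\cos6\vartheta$. It is therefore at least $-\beta_A-\frac{15}{16}b_6$. Also $e^t\le1+t+t^2/2+t^3/6+0.055\,t^4$ for $t\le1.21$. Combining these estimates,

$$e^te_{\mathbf k}\ge0.476\,t^2-0.385\,t^3+0.014\,t^4-0.006\,t^6\ge0.01\,t^2 .$$

This is the first statement of (5).
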